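\documentclass[a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\StMod}{\operatorname{StMod}}
\newcommand{\stmod}{\operatorname{stmod}}
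\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bfU}{\mathbf U}
\newcommand{\bfX}{\mathbf X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Localising subcategories and parity]
{Localising subcategories and parity for\\ unipotent supergroup schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We classify all localising subcategories of the stable module category of an elementary supergroup scheme, over a field of characteristic $p\ge 3$, without assuming invariance under parity change. The thick subcategories are classified as well, and the telescope conjecture holds. For any unipotent finite supergroup scheme we attach a rank to each point of the projective spectrum of cohomology, and prove that a point of rank zero, one or two supports exactly two, four or six localising subcategories. If the triple bracket on the odd part of the Lie superalgebra vanishes, every other point supports infinitely many.
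\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Benson, Carlson and Rickard~\cite{BCR} showed that the thick subcategories of the stable module category of a finite $p$-group are determined by their support in cohomology. The localising subcategories were classified by Benson, Iyengar and Krause~\cite{BIK-groups}. Together with Pevtsova they extended this to finite group schemes~\cite{BIKP-schemes}, using the $\pi$-points of Friedlander and Pevtsova~\cite{FP05,FP07}. In general these theorems concern tensor ideals. For a unipotent group scheme that is no restriction, because the trivial module generates the stable category.

A unipotent finite supergroup scheme $G$ has two simple modules, the trivial module $k$ and its parity shift $\Pi k$. The main theorem of~\cite{BIKP-elementary} states that, when $G$ is elementary, the localising subcategories of $\StMod(kG)$ \emph{invariant under $\Pi$} correspond to the subsets of $\mcV=\Proj H^{*,*}(G,k)$. It was extended to all unipotent $G$ in~\cite{BIKP-unipotent}; see also the work of Drupieski and Kujawa~\cite{DK} on finite dimensional modules. The invariance is a real restriction: it is automatic only when the even subgroup $H=G_\ev$ is trivial (Corollary~\ref{co:invariance}).

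In this paper we remove that hypothesis. Let $G$ be elementary, with an odd generator $\sigma$. Then $\mcV$ is a projective space, in which $H$ determines a hyperplane $\mcZ$. A point outside $\mcZ$ supports only the two obvious localising subcategories. We prove that each point of $\mcZ$ supports exactly six. The four new ones consist of the modules $X=X_0\oplus X_1$ that satisfy, in the stable category of $H$, one of the conditions
\[
X_1=0,\qquad \sigma\colon X_0\xrightarrow{\ \sim\ }X_1,\qquad
X_0=0,\qquad \sigma\colon X_1\xrightarrow{\ \sim\ }X_0\,.
\]
Accordingly a module has four supports. They give a bijection between \emph{all} localising subcategories of $\StMod(kG)$ and the quadruples $(\mcW_0,\mcW_1,\mcW_2,\mcW_3)$ of subsets of $\mcV$ such that
\[
\mcW_1,\mcW_3\subseteq\mcZ,\qquad \mcW_0\smallsetminus\mcZ=\mcW_2\smallsetminus\mcZ\,,
\]
and each point of $\mcZ$ lies in none, three or all four of the sets (Theorem~\ref{th:localising}). The subcategories found in~\cite{BIKP-elementary} are those with $\mcW_0=\mcW_2$ and $\mcW_1=\mcW_3$. The thick subcategories of $\stmod(kG)$ correspond to quadruples of specialisation closed subsets, and every smashing subcategory is generated by finite dimensional modules (Theorem~\ref{th:thick}).

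The argument is not confined to elementary supergroup schemes. For any unipotent $G$, let $\mcZ\subseteq\mcV$ be the image of $\Proj H^*(H,k)$. The \emph{rank} of a point of $\mcZ$ counts the non-projective Jordan blocks of $kG\otimes_{kH}k$ along a $\pi$-point of $H$, and points outside $\mcZ$ have rank zero; see Definition~\ref{de:rank}. We prove that \emph{a point of rank $r\le 2$ supports exactly $2r+2$ localising subcategories} (Proposition~\ref{pr:low} and Theorem~\ref{th:six}). Let $V$ be the odd part of the Lie superalgebra of $G$. If $\dim V\le 1$ then all points have rank at most two.

Rank two is the limit of such a finite classification. If $[[V,V],V]=0$, for instance if $G=V\rtimes H$ with arbitrary $H$ and $V$, then \emph{every point of higher rank supports infinitely many localising subcategories} (Theorem~\ref{th:infinite}). We expect this to hold without the condition on the bracket, but have not proved it. No other result in the paper needs that condition.

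The set $\mcZ$ is an analogue of the nucleus of a finite group, introduced by Benson, Carlson and Robinson~\cite{BCRo}, over which a classification of thick subcategories has been thought out of reach; see~\cite{BIK-survey}. The lattice with six elements is familiar as the lattice of thick subcategories of a tube of rank two~\cite{Dichev,Koehler}. Classifications by one finite lattice at each prime were obtained for Dynkin quivers by Antieau and Stevenson~\cite{AS}. The basic new result here is Theorem~\ref{th:vanishing}, which determines the pairs of modules with no stable morphisms between them at a point of rank two. Its proof borrows the change of comultiplication from~\cite{FP05,BIKP-schemes} and the passage to hypersurfaces from~\cite{Avramov,BIKP-elementary}.

\subsection*{Outline of the paper}
Section~\ref{se:prelim} fixes notation and states the results we quote. The set $\mcZ$ and the rank are studied in Section~\ref{se:even}. In Section~\ref{se:sigma} we construct, at any point of rank two, a substitute for the odd generator of an elementary supergroup scheme. Section~\ref{se:pi} uses $\pi$-points to reduce the local classification to linear algebra, and the global classifications follow in Section~\ref{se:supports}. Points of higher rank are treated in Section~\ref{se:higher}.

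\section{Unipotent supergroup schemes}
\label{se:prelim}

Throughout, $k$ is a field of characteristic $p\ge 3$ and $G$ is a unipotent finite supergroup scheme over $k$. Modules over $kG$ are $\bbZ/2$-graded and may be infinite dimensional; homomorphisms are even. Set $\bfT=\StMod(kG)$, with suspension $\Sigma$, and
\[
\Hom^*_G(X,Y)=\bigoplus_{n\in\bbZ}\Hom_{\bfT}(X,\Sigma^nY)\,.
\]
The category $\bfT$ is generated by the compact objects $k$ and $\Pi k$. A \emph{localising} subcategory is a full triangulated subcategory closed under direct sums; it need not be closed under $\Pi$. We write $\Loc(X)$ for the one generated by $X$. By Bousfield localisation, each object $Y$ fits into a triangle
\begin{equation}
\label{eq:bousfield}
Y'\lra Y\lra Y''\lra\qquad\text{with $Y'\in\Loc(X)$ and $\Hom^*_G(X,Y'')=0$.}
\end{equation}

\subsection*{Induction}
Let $H=G_\ev$, let $V$ be the odd part of the Lie superalgebra of $G$, and set $d=\dim V$. By a theorem of Masuoka~\cite{Masuoka}, the functor taking $G$ to $(H,V)$, with its bracket, is an equivalence onto Harish-Chandra pairs. Moreover, the square-free ordered monomials in a basis of $V$ form a basis of $kG$ over $kH$. The monomials of length at most $j$ span a $kH$-subbimodule $kG_{\le j}$, and for each $kH$-module $M$ there is a natural isomorphism
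\begin{equation}
\label{eq:pbw}
(kG_{\le j}/kG_{\le j-1})\otimes_{kH}M\cong\Lambda^jV\otimes M\,.
\end{equation}
As $H$ is unipotent it acts trivially on $\Lambda^dV$, and we fix a generator of this space.

Write $D_0$ and $D_1$ for the even and odd parts of $kG$. For a graded $kH$-module $M$ set
\[
\ind M=kG\otimes_{kH}M=I_0M\oplus I_1M\,,\qquad\text{where}\quad I_iM=D_i\otimes_{kH}M\,.
\]
The bottom and the top of the filtration give natural $kH$-linear maps
\[
\iota\colon M\lra I_0M\qquad\text{and}\qquad\tau\colon\ind M\lra\Pi^dM\,.
\]
The map $\ind M\to\Hom_{kH}(kG,\Pi^dM)$ adjoint to $\tau$ is bijective, since on associated graded modules it comes from the perfect pairing on the exterior algebra.

Set $S=\ind k$. We obtain $S^*\cong\Pi^dS$ and, with subscripts read modulo two,
\begin{equation}
\label{eq:adjoint}
\Hom^*_G(S,X)\cong\Hom^*_H(k,X_0)\,,\qquad \Hom^*_G(X,S)\cong\Hom^*_H(X_d,k)\,.
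\end{equation}
The module $S$ has top $k$ and socle $\Pi^dk$. When $d>0$, let $Q$ be the quotient of the radical of $S$ by its socle. The maps $\iota$ and $\tau$ split off the top and the socle over $H$, so
\begin{equation}
\label{eq:heart}
S\cong k\oplus Q\oplus\Pi^dk\qquad\text{as $kH$-modules.}
\end{equation}

\subsection*{Support}
Let $R=\bigoplus_nH^{2n,0}(G,k)$. By Drupieski's theorem~\cite{Drupieski}, this commutative ring is a finitely generated $k$-algebra, and $H^{*,*}(G,X)$ is a finitely generated $R$-module when $X$ is finite dimensional. We identify $\mcV=\Proj H^{*,*}(G,k)$ with $\Proj R$.

We use the theory of support from~\cite{BIK-local}. For $\fp\in\mcV$ there are a localisation functor $X\mapsto X_\fp$, a local cohomology functor $\Gamma_\fp$, and Koszul objects $\kos X\fp$. The essential image $\Gamma_\fp\bfT$ is the localising subcategory of $\fp$-local and $\fp$-torsion objects. Its localising subcategories are the ones we call \emph{supported at $\fp$}.

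We say that $X$ is \emph{zero at $\fp$} if $X_\fp=0$, and that a morphism is an \emph{isomorphism at $\fp$} if its cone is zero at $\fp$. The modules that are zero at $\fp$ form a localising tensor ideal, whose right orthogonal consists of the $\fp$-local modules. A finite dimensional module $X$ is zero at $\fp$ if and only if $\Gamma_\fp X=0$.

The following results are used without proof.

\begin{enumerate}[\quad\rm(A)]
\item The objects $X_\fp$ and $\Gamma_\fp X$ are in $\Loc(X)$. The assignment $\bfX\mapsto(\bfX\cap\Gamma_\fp\bfT)_{\fp\in\mcV}$ is a bijection from the localising subcategories of $\bfT$ to the families of localising subcategories of the $\Gamma_\fp\bfT$. This is the local-global principle \cite[\S3]{BIK-stratifying}.
\item The category $\Gamma_\fp\bfT$ is non-zero, and its only $\Pi$-invariant localising subcategories are zero and itself \cite[Theorem~1.1]{BIKP-unipotent}.
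\item For ungraded modules over the unipotent group scheme $H$, each point $\fq$ of $\Proj H^*(H,k)$ supports exactly two localising subcategories, and the support of a tensor product is the intersection of the supports \cite{BIKP-schemes}.
\item For each such $\fq$ there are a field extension $K$ of $k$, a subgroup scheme $A\cong\bbG_{a(r)}\times(\bbZ/p)^s$ of $H_K$, and a flat map of algebras $\alpha\colon K[t]/(t^p)\to KA$ with the following property. The point $\fq$ is in the support of a $kH$-module $M$ if and only if $M_K=K\otimes_kM$ is not free along $\alpha$. It is in the cosupport of $M$ if and only if $M^K=\Hom_k(K,M)$ is not free along $\alpha$. See \cite[Proposition~4.2]{FP05} and \cite{BIKP-schemes}.
\end{enumerate}

Cosupport is defined by the right adjoint of $\Gamma_\fq$. So if $M\cong\Gamma_\fq M$ is non-zero, then neither $M_K$ nor $M^K$ is free along $\alpha$. Note also that a finite dimensional $kH$-module which is zero at $\fq$ has dimension divisible by $p$.

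\section{The even locus}
\label{se:even}

The \emph{even locus} $\mcZ\subseteq\mcV$ is the image of $\Proj H^*(H,k)$ under restriction. We describe it by removing one odd direction at a time.

Suppose $d>0$. Since $H$ is unipotent, $V$ has a submodule of codimension one with trivial quotient. This determines a surjection $G\to\bbG_a^-$, where $k\bbG_a^-$ is the exterior algebra on one odd generator. Let $G'$ be the kernel; its even subgroup is $H$. Let $\zeta\in H^{1,1}(G,k)$ be inflated from the generator of $H^{*,*}(\bbG_a^-,k)$.

\begin{lemma}
\label{le:step}
The restriction map $H^{*,*}(G,k)\to H^{*,*}(G',k)$ is finite, with kernel $(\zeta)$. For each bihomogeneous $y\in H^{*,*}(G',k)$, its image contains $y^{p^r}$ for $r\gg 0$.
\end{lemma}

\begin{proof}
One has $H^{*,*}(G',k)=H^{*,*}(G,k[\bbG_a^-])$, which gives finiteness. The module $k[\bbG_a^-]$ is the extension of $\Pi k$ by $k$ with class $\zeta$, so the long exact sequence in cohomology gives the kernel.

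Consider the multiplicative Lyndon--Hochschild--Serre spectral sequence of the extension. Its second page is the homology of $k[\zeta]\otimes H^{*,*}(G',k)$ with differential $\zeta\otimes\partial$, where $\partial$ is the derivation by which the generator of $k\bbG_a^-$ acts. This is a finitely generated module over $k[\zeta^2]\otimes R$, which acts through permanent cycles. As in Evens' argument~\cite{Evens}, the chain of submodules of boundaries therefore stabilises, and only finitely many differentials are non-zero.

Let $y$ have bidegree $(n,j)$. If $n+j$ is odd then $y^2=0$. If $n+j$ is even, graded commutativity gives $\partial(y^p)=p\,\partial(y)y^{p-1}=0$, and the same computation applies to each differential. So each further $p$th power survives one more page, and $y^{p^r}$ is a permanent cycle for $r\gg0$.
\end{proof}

\begin{proposition}
\label{pr:even}
Each homogeneous element of $H^*(H,k)$ has a power in the image of $R$, so the map $\Proj H^*(H,k)\to\mcZ$ is a homeomorphism. A point $\fp$ of $\mcV$ is in $\mcZ$ if and only if it contains $H^{*,1}(G,k)$.
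\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{le:step} by induction on $d$. Classes of odd internal degree restrict to zero on $H$, so they lie in each point of $\mcZ$.

Conversely, suppose $\fp$ contains $H^{*,1}(G,k)$ and $d>0$. Then $\zeta\in\fp$, so by the lemma $\fp$ is the preimage of a prime $\fq$ of $H^{*,*}(G',k)$. For homogeneous $y$ in $H^{*,1}(G',k)$, some $y^{p^r}$ is the restriction of a class in $H^{*,1}(G,k)$, because $p$ is odd. Hence $y\in\fq$. By induction $\fq$ comes from $H$, and so does $\fp$.
\end{proof}

From now on we identify $\mcZ$ with $\Proj H^*(H,k)$. The localisation and local cohomology functors are built from Koszul objects on elements of $R$, so they commute with restriction to $H$. In particular, restriction annihilates $\Gamma_\fp\bfT$ for $\fp\notin\mcZ$.

\begin{lemma}
\label{le:conservative}
Let $\fp\in\mcZ$. A non-zero object of $\Gamma_\fp\bfT$ is not projective over $kH$.
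\end{lemma}

\begin{proof}
The objects of $\Gamma_\fp\bfT$ that are projective over $kH$ form a $\Pi$-invariant localising subcategory. It does not contain $\Gamma_\fp k$, so it is zero by (B).
\end{proof}

\begin{definition}
\label{de:rank}
A point $\fp\notin\mcZ$ has \emph{rank zero}. A point $\fp\in\mcZ$ has \emph{rank one} if $d=0$, and \emph{rank two} if $d>0$ and the $kH$-module $Q$ is zero at $\fp$. All other points have \emph{higher rank}.
\end{definition}

By \eqref{eq:heart}, a point of $\mcZ$ has rank one, two or higher according as $S$ has one, two or more non-projective Jordan blocks along a corresponding $\pi$-point. If $d=1$ then $Q=0$, so every point of $\mcZ$ has rank two.

\begin{proposition}
\label{pr:low}
A point of rank zero supports exactly two localising subcategories, and a point of rank one supports exactly four.
\end{proposition}

\begin{proof}
If $\fp\notin\mcZ$, Proposition~\ref{pr:even} provides a class in some $H^{n,1}(G,k)$ that is not in $\fp$. It induces an isomorphism $X\cong\Sigma^n\Pi X$ for each $\fp$-local $X$. So every localising subcategory of $\Gamma_\fp\bfT$ is $\Pi$-invariant, and (B) applies.

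If $d=0$ then $\bfT$ is the product of two copies of the stable category of ungraded $kH$-modules, and (C) applies.
\end{proof}

\begin{corollary}
\label{co:invariance}
Every localising subcategory of $\StMod(kG)$ is $\Pi$-invariant if and only if $H$ is trivial.
\end{corollary}

\begin{proof}
If $H$ is trivial then $\mcZ$ is empty, and the assertion follows from (A) and the preceding proof. Otherwise choose $\fp\in\mcZ$. The odd part of each module in $\Loc(\Gamma_\fp k)$ is projective over $kH$, whereas that of $\Pi\Gamma_\fp k$ is not.
\end{proof}

\section{The operator $\sigma$}
\label{se:sigma}

When $d=1$, a generator $\sigma$ of $V$ commutes with $kH$ and acts on each $kG$-module. In this section we construct such an operator at any point of rank two.

\begin{lemma}
\label{le:rank-two}
Suppose $d>0$ and $\fp\in\mcZ$. Then $\fp$ has rank two if and only if $\iota\colon k\to I_0k$ is an isomorphism at $\fp$. In that case $d$ is odd, and the maps
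\[
\iota\colon M\lra I_0M\qquad\text{and}\qquad\tau\colon I_1M\lra\Pi M
\]
are isomorphisms at $\fp$ for every graded $kH$-module $M$.
\end{lemma}

\begin{proof}
If $d$ is even, neither condition holds. Indeed, by \eqref{eq:heart} the cokernel of $\iota$ has a summand $k$, and $Q_1=I_1k$ has dimension $2^{d-1}$, which is prime to $p$.

Let $d$ be odd. For $M=k$, the cokernel of $\iota$ is $Q_0$ and the kernel of $\tau$ is $Q_1$. These modules are dual to each other, as $S^*\cong\Pi S$, so one is zero at $\fp$ if and only if the other is. This proves the equivalence.

By \eqref{eq:pbw}, the cokernel of $\iota$ and the kernel of $\tau$ are exact functors of $M$ that preserve direct sums. The last assertion follows, because $M$ has a finite filtration whose quotients are direct sums of copies of $k$ and $\Pi k$.
\end{proof}

For the rest of this section and the next, $\fp$ is a point of rank two.

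\begin{construction}
Let $\bfU$ be the quotient of the stable category of graded $kH$-modules by the modules that are zero at $\fp$. This is a tensor triangulated category, and morphisms in $\bfU$ with $\fp$-local target are the same as stable morphisms.

For a $kG$-module $X$, the action map $\mu_X\colon\ind X\to X$ has components $\mu^i_X\colon I_iX\to X$, and $\mu^0_X\iota$ is the identity. Set
\[
\sigma_X=\mu_X^1\tau^{-1}\colon\Pi X\lra X\qquad\text{in $\bfU$.}
\]
This is natural in $X$. We view it as an odd endomorphism of $X$, with components $X_0\to X_1$ and $X_1\to X_0$, and use the usual sign rule. When $d=1$ it is multiplication by the chosen generator of $V$.
\end{construction}

\begin{lemma}
\label{le:leibniz}
Let $X$ and $Y$ be $kG$-modules.
\begin{enumerate}[\quad\rm(1)]
\item The operator $\sigma_X$ is nilpotent.
\item One has $\sigma_{X\otimes Y}=\sigma_X\otimes1+1\otimes\sigma_Y$.
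\item Suppose $X$ and $Y$ are $\fp$-local, and choose odd $kH$-linear maps $s$ and $s'$ representing $\sigma_X$ and $\sigma_Y$. On the even part of $\Hom_k(X,Y)$, the operator $\sigma$ is represented by $f\mapsto s'f-fs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator is zero on modules with trivial action. Given an exact sequence $0\to X'\to X\to X''\to0$ with $\sigma_{X''}=0$, the morphism $\sigma_X$ factors through $X'$ in $\bfU$. So $\sigma_{X'}^n=0$ implies $\sigma_X^{n+1}=0$. Now use the radical filtration of $X$.

(2) The comultiplication induces a map $\Delta\colon\ind(X\otimes Y)\to\ind X\otimes\ind Y$, and $\mu_{X\otimes Y}=(\mu_X\otimes\mu_Y)\Delta$. On $I_1(X\otimes Y)$ it has two components $\Delta^{10}$ and $\Delta^{01}$, with values in $I_1X\otimes I_0Y$ and $I_0X\otimes I_1Y$.

The elements of $V$ are primitive, and $\tau$ annihilates all monomials except the longest. Therefore $(\tau\otimes1)\Delta^{10}=(1\otimes\iota)\tau$. In $\bfU$ this gives
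\[
(\mu^1_X\otimes\mu^0_Y)\Delta^{10}
=(\sigma_X\otimes\mu^0_Y)(\tau\otimes1)\Delta^{10}
=(\sigma_X\otimes\mu^0_Y\iota)\tau=(\sigma_X\otimes1)\tau\,.
\]
In the same way $(\mu^0_X\otimes\mu^1_Y)\Delta^{01}=(1\otimes\sigma_Y)\tau$. The sum of the two maps is $\mu^1_{X\otimes Y}$.

(3) The module $\Hom_k(X,Y)$ is $\fp$-local, since $Y$ is. The evaluation map $\varepsilon\colon\Hom_k(X,Y)\otimes X\to Y$ is $kG$-linear, so naturality and (2) give
\[
\varepsilon(\sigma_{\Hom_k(X,Y)}\otimes1)=\sigma_Y\varepsilon-\varepsilon(1\otimes\sigma_X)\,.
\]
This holds in the stable category of $H$, because $Y$ is $\fp$-local. The assertion follows by adjunction.
\end{proof}

By \eqref{eq:pbw}, the functor $X\mapsto I_1X_0$ is exact on stable categories and preserves direct sums. So the modules $X$ for which $\sigma_X\colon X_0\to X_1$ is invertible in $\bfU$ form a localising subcategory of $\bfT$. It contains $S$, because $\mu^1_S\circ I_1\iota$ is the identity of $I_1k=S_1$.

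\begin{lemma}
\label{le:no-cohomology}
If $Y$ is a $\fp$-local $kG$-module with $\Hom^*_G(k,Y)=0$, then the map $\sigma_Y\colon Y_0\to Y_1$ is an isomorphism in $\bfU$.
\end{lemma}

\begin{proof}
Consider the triangle \eqref{eq:bousfield} for $\Loc(S_\fp)$. Its terms are $\fp$-local, so one has $\Hom^*_G(S,Y'')=0$. As $d$ is odd, \eqref{eq:adjoint} gives $\Hom^*_G(k,S)=0$. Hence $\Hom^*_G(k,-)$ vanishes on $Y'$, and so on $Y''$.

By Lemma~\ref{le:conservative}, the $kG$-module $Q$ is zero at $\fp$, so $\Hom^*_G(Q,Y'')=0$. Since $S$ has a filtration with quotients $k$, $Q$ and $\Pi k$, we get $\Hom^*_G(\Pi k,Y'')=0$. Thus $Y''=0$ and $Y$ is in $\Loc(S_\fp)\subseteq\Loc(S)$. The remark before the lemma finishes the proof.
\end{proof}

\begin{definition}
\label{de:four}
For $i\in\bbZ/4$, define localising subcategories $\bfC_i(\fp)$ of $\Gamma_\fp\bfT$ by the following conditions, read in the stable category of $H$:
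\begin{alignat*}{2}
\bfC_0(\fp)&\colon\ X_1=0\,,\qquad&\bfC_1(\fp)&\colon\ \sigma_X\colon X_0\to X_1\text{ is invertible},\\
\bfC_2(\fp)&\colon\ X_0=0\,,\qquad&\bfC_3(\fp)&\colon\ \sigma_X\colon X_1\to X_0\text{ is invertible}.
\end{alignat*}
Set $S(0)=k$, $S(1)=S$, $S(2)=\Pi k$ and $S(3)=\Pi S$.
\end{definition}

\begin{lemma}
\label{le:disjoint}
The subcategory $\bfC_i(\fp)$ contains the non-zero object $\Gamma_\fp S(i)$. If $i\ne j$ then $\bfC_i(\fp)\cap\bfC_j(\fp)=0$.
\end{lemma}

\begin{proof}
The module $S(i)$ satisfies the $i$th condition in $\bfU$, and hence so does $\Gamma_\fp S(i)$, by (A). The latter is non-zero because $S(i)$ has a trivial summand over $H$.

Any two of the conditions force $X_0=0=X_1$; for $\{i,j\}=\{1,3\}$ this uses the nilpotence of $\sigma_X$. Then $X=0$, by Lemma~\ref{le:conservative}.
\end{proof}

\section{$\pi$-points and vanishing}
\label{se:pi}

In this section we determine when $\Hom^*_G(X,Y)$ vanishes for $X$ and $Y$ in $\Gamma_\fp\bfT$. Given graded vector spaces $W$ and $W'$ with odd endomorphisms $s$ and $s'$, set
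\[
\delta\colon\Hom(W,W')_0\lra\Hom(W,W')_1\,,\qquad\delta(f)=s'f-fs\,.
\]

\begin{lemma}
\label{le:linear}
Suppose $W$ and $W'$ are non-zero, $s$ and $s'$ are nilpotent, and $\delta$ is bijective. Then one of the following holds:
\begin{enumerate}[\quad\rm(1)]
\setcounter{enumi}{-1}
\item $W_1=0$ and $s'\colon W'_0\to W'_1$ is bijective;
\item $s\colon W_0\to W_1$ is bijective and $W'_0=0$;
\item $W_0=0$ and $s'\colon W'_1\to W'_0$ is bijective;
\item $s\colon W_1\to W_0$ is bijective and $W'_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W_1=0$ then $\delta$ is the map $\Hom(W_0,W'_0)\to\Hom(W_0,W'_1)$ induced by $s'$, so (0) holds. Likewise, the vanishing of any one of $W'_0$, $W_0$, $W'_1$ gives (1), (2) or (3). Assume then that all four spaces are non-zero.

Choose a non-zero functional $\lambda$ on $W_1$ with $\lambda s^2=0$, and a non-zero $w\in W'_0$ with $s'^2w=0$. The even map
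\[
f(x)=\lambda(sx)\,w\quad(x\in W_0)\,,\qquad f(x)=\lambda(x)\,s'w\quad(x\in W_1)
\]
is in the kernel of $\delta$, so it is zero. Hence $\lambda s=0$ and $s'w=0$. Exchanging parities, we find in the same way a non-zero $w'\in W'_1$ with $s'w'=0$. Now the map that is zero on $W_0$ and sends $x\in W_1$ to $\lambda(x)w'$ is a non-zero element of the kernel of $\delta$, a contradiction.
\end{proof}

Let $\alpha\colon K[t]/(t^p)\to KA$ be a $\pi$-point for $\fp$, as in (D). For a $KA$-module $M$, with $t$ acting through $\alpha$, set
\[
\Phi M=\frac{\Ker t}{\Im t^{p-1}}\oplus\frac{\Ker t^{p-1}}{\Im t}\,.
\]
This is Tate cohomology in two consecutive degrees. So $\Phi$ is defined on the stable category, $\Phi M=0$ if and only if $M$ is free along $\alpha$, and $\Phi f$ is bijective if and only if the cone of $f$ is free along $\alpha$. If $M$ is graded, we grade $\Phi M$ by $(\Phi M)_i=\Phi(M_i)$.

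\begin{lemma}
\label{le:kunneth}
Let $M$ and $N$ be graded $KA$-modules with odd $KA$-linear endomorphisms. If $\delta\colon\Hom_K(M,N)_0\to\Hom_K(M,N)_1$ is a stable isomorphism of $KA$-modules, then the map $\delta$ for the pair $\Phi M$, $\Phi N$ is bijective.
\end{lemma}

\begin{proof}
The algebra $KA$ is commutative, so $\delta$ is a map of $KA\otimes KA$-modules, with the first factor acting on $N$ and the second on $M$. Embed its source in a free $KA\otimes KA$-module $J$, and form the exact sequence
\[
0\lra\Hom_K(M,N)_0\lra\Hom_K(M,N)_1\oplus J\lra C\lra0\,.
\]
For the diagonal action of $KA$, the module $J$ is projective, and by hypothesis so is $C$.

Set $t_1=\alpha(t)\otimes1$, $t_2=1\otimes\alpha(t)$ and $u=t_1-t_2$. In the diagonal action, $\alpha(t)$ acts as $u$ plus an element of the square of the radical of $KA\otimes KA$. Each element of that radical has $p$th power zero. By \cite[Proposition~2.2]{FP05}, adding a product of two such elements does not affect freeness over $K[t]/(t^p)$. Thus $J$ and $C$ are free over $K[u]/(u^p)$.

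Consider the hypersurface
\[
P=K[t_1,t_2]/(t_1^p-t_2^p)=\bigl(K[u]/(u^p)\bigr)[t_2]\,.
\]
A $P$-module that is free over $K[u]/(u^p)$ has projective dimension at most one. Hence $\Tor^P_n(K,\delta)$ is bijective for $n\ge2$.

Tate's resolution of $K$ over $P$ is obtained by adjoining exterior variables $e_1,e_2$ with boundaries $t_1,t_2$, and a divided power variable with boundary $t_1^{p-1}e_1-t_2^{p-1}e_2$; see \cite[Theorem~4]{Tate}. In positive degrees it is periodic of period two. Its tensor product with $\Hom_K(M,N)$ is there, up to signs, the Hom complex between the $\bbZ/2$-graded complexes with differentials $t$ and $t^{p-1}$ on $M$ and on $N$. The K\"unneth formula over the field $K$ gives an isomorphism
\[
\Tor^P_{2}(K,\Hom_K(M,N))\oplus\Tor^P_{3}(K,\Hom_K(M,N))\cong\Hom_K(\Phi M,\Phi N)\,,
\]
natural in $M$ and $N$. The assertion follows.
\end{proof}

\begin{theorem}
\label{th:vanishing}
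Let $\fp$ be a point of rank two, and let $X$ and $Y$ be non-zero objects of $\Gamma_\fp\bfT$ with $\Hom^*_G(X,Y)=0$. Then $X\in\bfC_i(\fp)$ and $Y\in\bfC_{i+1}(\fp)$ for some $i\in\bbZ/4$.
\end{theorem}

\begin{proof}
The module $\Hom_k(X,Y)$ is $\fp$-local and satisfies $\Hom^*_G(k,\Hom_k(X,Y))=0$. Choose representatives $s$ and $s'$ of $\sigma_X$ and $\sigma_Y$. By Lemmas~\ref{le:no-cohomology} and \ref{le:leibniz}(3), the map
\[
\delta\colon\Hom_k(X,Y)_0\lra\Hom_k(X,Y)_1
\]
is a stable isomorphism of $kH$-modules.

The functor $(-)^K$ is exact and preserves projective modules, and there is a natural isomorphism $\Hom_k(X,Y)^K\cong\Hom_K(X_K,Y^K)$. So Lemma~\ref{le:kunneth} shows that $\delta$ is bijective for the pair
\[
W=\Phi(X_K)\,,\qquad W'=\Phi(Y^K)\,.
\]
These spaces are non-zero, by Lemma~\ref{le:conservative} and (D), and their odd endomorphisms are nilpotent, by Lemma~\ref{le:leibniz}(1). Thus one of the four cases of Lemma~\ref{le:linear} occurs, say the $i$th.

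The $kH$-modules $X_j$ and $Y_j$, and the cones of the components of $s$ and $s'$, are all $\fp$-local and $\fp$-torsion. By (D), such a module is stably zero as soon as $\Phi((-)_K)$ or $\Phi((-)^K)$ vanishes on it. Hence the conditions on $W$ and $W'$ yield $X\in\bfC_i(\fp)$ and $Y\in\bfC_{i+1}(\fp)$.
\end{proof}

\begin{theorem}
\label{th:six}
Let $G$ be a unipotent finite supergroup scheme and $\fp$ a point of rank two. Then $\Gamma_\fp\StMod(kG)$ has exactly six localising subcategories: zero, the whole category, and the four pairwise incomparable subcategories
\[
\bfC_i(\fp)=\Loc(\Gamma_\fp S(i))=\{X\in\Gamma_\fp\bfT\mid\Hom^*_G(S(i-1),X)=0\}\,.
\]
\end{theorem}

\begin{proof}
Fix a non-zero $X$ in $\Gamma_\fp\bfT$. For $Y$ in $\Gamma_\fp\bfT$, the terms of the triangle \eqref{eq:bousfield} lie in $\Gamma_\fp\bfT$.

If $X$ is in none of the $\bfC_i(\fp)$, then $Y''=0$ by Theorem~\ref{th:vanishing}. So $\Loc(X)=\Gamma_\fp\bfT$.

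Suppose $X\in\bfC_i(\fp)$; by Lemma~\ref{le:disjoint} the index $i$ is unique. For $Y$ in $\bfC_i(\fp)$, the object $Y''$ is in $\bfC_i(\fp)$ by the triangle, and in $\bfC_{i+1}(\fp)$ by Theorem~\ref{th:vanishing}. Hence $Y''=0$, and $\Loc(X)=\bfC_i(\fp)$.

A direct sum of non-zero objects from two different $\bfC_i(\fp)$ lies in none of them. So the list is complete, and its members are distinct by Lemma~\ref{le:disjoint}.

It remains to verify the last description. By \eqref{eq:adjoint} one has
\begin{equation}
\label{eq:orthogonal}
\Hom^*_G(S(i-1),S(i))=0\qquad\text{for all $i\in\bbZ/4$.}
\end{equation}
As $S(i-1)$ is compact, $\Hom^*_G(S(i-1),-)$ vanishes on $\bfC_i(\fp)$. The reverse inclusion follows from \eqref{eq:adjoint} for even $i$, since $H$ is unipotent, and from Lemma~\ref{le:no-cohomology} for odd $i$.
\end{proof}

\section{Supports and classification}
\label{se:supports}

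In this section we assume that $d>0$ and that every point of $\mcZ$ has rank two. This holds whenever $d=1$. (When $d=0$, the localising subcategories correspond to pairs of subsets of $\mcV$, by (A) and Proposition~\ref{pr:low}.)

\begin{definition}
For a $kG$-module $X$ and $i\in\bbZ/4$, set
\[
\supp_i(X)=\{\fp\in\mcV\mid\Hom^*_G(S(i),\Gamma_\fp X)\ne0\}\,.
\]
For a subcategory $\bfX$, let $\supp_i(\bfX)$ be the union of these sets over $X\in\bfX$. A quadruple $(\mcW_i)_{i\in\bbZ/4}$ of subsets of $\mcV$ is \emph{admissible} if
\begin{enumerate}[\quad\rm(1)]
\item $\mcW_1$ and $\mcW_3$ are contained in $\mcZ$, and $\mcW_0\smallsetminus\mcZ=\mcW_2\smallsetminus\mcZ$;
\item each point of $\mcZ$ lies in none, exactly three, or all four of the $\mcW_i$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{th:localising}
The assignment $\bfX\mapsto(\supp_i(\bfX))_i$ is an isomorphism from the lattice of all localising subcategories of $\StMod(kG)$ to the set of admissible quadruples, ordered by inclusion. Its inverse sends $(\mcW_i)$ to
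\[
\{X\mid\supp_i(X)\subseteq\mcW_i\text{ for all $i$}\}\,.
\]
The $\Pi$-invariant subcategories are those with $\mcW_0=\mcW_2$ and $\mcW_1=\mcW_3$.
\end{theorem}

\begin{proof}
By (A) it suffices to consider one point $\fp$ at a time.

Let $\fp\notin\mcZ$. The functors $\Hom^*_G(S(i),-)$ vanish on $\Gamma_\fp\bfT$ for odd $i$. For even $i$ each of them detects non-zero objects, because there $\Pi$ agrees with a power of $\Sigma$. So the two subcategories supported at $\fp$ correspond to the two possibilities in (1).

Let $\fp\in\mcZ$. By Theorem~\ref{th:six} and Lemma~\ref{le:disjoint}, the subcategory $\bfC_{i+1}(\fp)$ puts $\fp$ in every set except $\mcW_i$. The zero subcategory puts it in none, and $\Gamma_\fp\bfT$ in all four. These are the six possibilities in (2).

The last assertion holds because $\supp_i(\Pi X)=\supp_{i+2}(X)$.
\end{proof}

\subsection*{Thick and smashing subcategories}
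If $X$ is finite dimensional then $\supp_i(X)$ is closed, for it is the support in $\mcV$ of the $R$-module $\Hom^*_G(S(i),X)$, which is finitely generated in non-negative degrees. Indeed, $\Gamma_\fp X$ is in $\Loc(X_\fp)$, which gives one inclusion. For the other, $\kos{X_\fp}\fp$ is in $\Loc(\Gamma_\fp X)$, and one applies Nakayama's lemma.

Recall that a localising subcategory $\bfX$ is \emph{smashing} if its inclusion has a right adjoint and its right orthogonal $\bfX^\perp$ is localising.

\begin{theorem}
\label{th:thick}
For a localising subcategory $\bfX$ of $\StMod(kG)$ the following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\bfX$ is generated by finite dimensional modules;
\item $\bfX$ is smashing;
\item each $\supp_i(\bfX)$ is specialisation closed.
\end{enumerate}
Hence the thick subcategories of $\stmod(kG)$ correspond bijectively to the admissible quadruples of specialisation closed subsets of $\mcV$.
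\end{theorem}

\begin{proof}
Set $\mcW_i=\supp_i(\bfX)$. The implication (1)$\Rightarrow$(2) is standard. The last assertion follows from the equivalence, since a thick subcategory is recovered as the compact objects in the localising subcategory it generates~\cite{Neeman}.

\smallskip

(2)$\Rightarrow$(3) Let $\fq\notin\mcW_i$ and $\fp\subseteq\fq$. Let $I(\fq)$ be the graded injective hull of $R/\fq$. By Brown representability there is an object $T$ with
\[
\Hom_{\bfT}(-,T)\cong\Hom_R(\Hom^*_G(S(i),-),I(\fq))\,.
\]
For compact $C$ the module $\Hom^*_G(C,T)$ is $\fq$-local and $\fq$-torsion, so $T\in\Gamma_\fq\bfT$.

Consider the triangle $T'\to T\to T''\to$ with $T'\in\bfX$ and $T''\in\bfX^\perp$. Both subcategories are preserved by $\Gamma_\fq$, by (A), so $T'\cong\Gamma_\fq T'$. As $\fq\notin\mcW_i$ we get $\Hom^*_G(S(i),T')=0$. The map $T'\to T$ is therefore zero, and $T\in\bfX^\perp$.

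This means that $\Hom^*_G(S(i),X)_\fq=0$ for all $X\in\bfX$. Apply this to $\Gamma_\fp X$, which is $\fq$-local, to conclude that $\fp\notin\mcW_i$.

\smallskip

(3)$\Rightarrow$(1) Fix a point $\fp$ lying in one of the $\mcW_j$. By Theorem~\ref{th:localising}, it suffices to find a compact $X$ such that $\supp_i(X)\subseteq\mcW_i$ for all $i$, and $\fp\in\supp_i(X)$ whenever $\fp\in\mcW_i$.

Let $\fp\in\mcZ$. If it lies in all four sets, take $X=\kos{(k\oplus\Pi k)}\fp$. If it lies in all but $\mcW_j$, take $X=\kos{S(j+1)}\fp$; here $\supp_j(X)$ is empty by \eqref{eq:orthogonal}.

Let $\fp\notin\mcZ$. Its closure $\mcY$ is contained in $\mcW_0\cap\mcW_2$. The generic point of each component of $\mcY\cap\mcZ$ lies in $\mcW_1$ or $\mcW_3$. So we may write $\mcY\cap\mcZ=\mcY_1\cup\mcY_3$ with $\mcY_i\subseteq\mcW_i$ closed. We construct $X$ by gluing.

Let $J$ be the radical of $S$ and set $N=\kos k\fp$. There is a triangle
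\[
N\lra\Sigma J\otimes N\lra C\lra\qquad\text{with}\quad C=\Sigma S\otimes N\,,
\]
and $C$ is supported on $\mcY\cap\mcZ$. Let $L$ be the localisation functor that annihilates the objects supported on $\mcY_1\cap\mcY_3$. The Mayer--Vietoris triangle \cite[\S7]{BIK-local} gives a decomposition $LC\cong C'\oplus C''$, with $C'$ supported on $\mcY_1\smallsetminus\mcY_3$ and $C''$ on $\mcY_3\smallsetminus\mcY_1$. Let $X'$ be the fibre of $L(\Sigma J\otimes N)\to C'$. It is compact in $L\bfT$, so by Neeman's theorem~\cite{Neeman} there is a compact $X$ in $\bfT$ with $LX\cong X'\oplus\Sigma X'$.

The support of $X$ lies in $\mcY$ and contains $\fp$. For $\fq\in\mcY_1\smallsetminus\mcY_3$ one has $\Gamma_\fq X'\cong\Gamma_\fq N$, which is in $\bfC_0(\fq)$; so $\fq\notin\supp_3(X)$. For $\fq\in\mcY_3\smallsetminus\mcY_1$ one has
\[
\Gamma_\fq X'\cong\Gamma_\fq(\Sigma J\otimes N)\cong\Gamma_\fq\Sigma\Pi N\,,
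\]
because $J/\Pi k=Q$ is zero at $\fq$. This object is in $\bfC_2(\fq)$, so $\fq\notin\supp_1(X)$. Thus $\supp_i(X)\subseteq\mcY_i\subseteq\mcW_i$ for $i=1,3$, as required.
\end{proof}

\subsection*{Elementary supergroup schemes}
An elementary supergroup scheme $E$ that is not a group scheme has $d=1$. By \cite[\S1]{BIKP-elementary}, its group algebra is one of
\[
\frac{k[s_1,\dots,s_n,\sigma]}{(s_1^p,\dots,s_n^p,\sigma^2)}\qquad\text{or}\qquad
\frac{k[s_1,\dots,s_n,\sigma]}{(s_1^p,\dots,s_{n-1}^p,s_n^{p^m},s_n^p-\sigma^2)}\,,
\]
and $kH$ is generated by the $s_i$. Here $\mcV\cong\bbP^n$ and $\mcZ$ is the hyperplane $\zeta=0$.

\begin{corollary}
Theorems~\ref{th:localising} and \ref{th:thick} classify all localising subcategories of $\StMod(kE)$ and all thick subcategories of $\stmod(kE)$. Outside $\mcZ$, the sets $\supp_0(X)$ and $\supp_2(X)$ agree with the usual support of $X$. Inside $\mcZ$, the sets $\supp_i(X)$ for $i=0,1,2,3$ are the supports over $H$ of
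\[
\operatorname{cone}(\sigma\colon X_0\to X_1)\,,\qquad X_0\,,\qquad
\operatorname{cone}(\sigma\colon X_1\to X_0)\,,\qquad X_1\,.
\]
\end{corollary}

\begin{proof}
Every point of $\mcZ$ has rank two. The description of the supports is Theorem~\ref{th:six} combined with Definition~\ref{de:four}.
\end{proof}

\section{Points of higher rank}
\label{se:higher}

In this section we assume $[[V,V],V]=0$. This holds, for example, if the bracket on $V$ is zero or if $H$ acts trivially on $V$. Let $\bar H$ be the image of $H$ in $\mathrm{GL}(V)$. The hypothesis says that $[V,V]$ maps to zero in the Lie algebra of $\bar H$. So there is a morphism of Harish-Chandra pairs giving a surjection
\[
G\lra\bar G=V\rtimes\bar H\,,\qquad\text{where}\quad k\bar G=\Lambda\rtimes k\bar H\quad\text{and}\quad\Lambda=\Lambda(V)\,.
\]
In particular $S=\Lambda$. We call the exterior degree the \emph{weight}. Write $\Lambda=\Lambda_\ev\oplus\Lambda_\odd$, and let $\Lambda_+$ be the augmentation ideal of $\Lambda_\ev$.

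We identify stable categories with quotients of bounded derived categories, so that a bounded complex of modules defines an object in them. The truncations used next are modelled on iterated silting mutation~\cite{AI}.

\begin{construction}
Let
\[
B=\bigoplus_{q\ge0}\Lambda\otimes\Lambda_+^{\otimes q}
\]
be the normalised bar complex computing $\Lambda\otimes^{\mathbf L}_{\Lambda_\ev}k$. It is a complex of $k\bar G$-modules, graded by weight, and its parity is the weight modulo two. Each weight component $B^j$ is a bounded complex of finite dimensional $k\bar H$-modules. The even part of $B$ is a free resolution of $k$ over $\Lambda_\ev$. Set
\[
M_m=B\Big/\bigoplus_{j>m}B^j\,,
\]
viewed as a compact object of $\bfT$ by inflation.

For a $kG$-module $X$, consider the normalised bar complex relative to $kH$, with terms
\[
D_1\otimes_{kH}(D_0/kH)\otimes_{kH}\cdots\otimes_{kH}(D_0/kH)\otimes_{kH}X_0\,,
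\]
augmented by the action map $D_1\otimes_{kH}X_0\to X_1$. The filtration of $kG$ induces a filtration on the tensor product of the factors to the left of $X_0$. Let $F_nX$ be the subcomplex formed by $X_1$ and the elements of filtration at most $n$. It is a bounded complex of $kH$-modules, of length independent of $X$.
\end{construction}

\begin{lemma}
\label{le:windows}
The functor $F_n$ induces an exact functor from $\bfT$ to the stable category of $H$, which preserves direct sums and commutes with $\Gamma_\fp$ for $\fp\in\mcZ$. For $n\le m$ one has
\[
F_nM_m\cong\bigoplus_{n<j\le m,\ j\ \odd}B^j\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pbw}, each term of $F_nX$ other than $X_1$ has a natural finite filtration with quotients $W\otimes X_0$, for fixed finite dimensional $kH$-modules $W$. So $F_n$ is exact, preserves direct sums, and takes projective modules to complexes of projective modules. It therefore descends to stable categories.

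Moreover, $F_nX$ lies in the thick tensor ideal generated by $X_0$ and $X_1$. So for each specialisation closed subset of $\mcV$, the functor $F_n$ preserves both the torsion and the local objects, and hence the localisation triangle. It follows that $F_n$ commutes with $\Gamma_\fp$.

If $X$ is inflated from $\bar G$, the natural map from $F_nX$ to the same construction for $\bar G$ is bijective on associated graded modules, and hence is an isomorphism. Thus $F_nM_m$ is the total complex of
\[
\cdots\lra(\Lambda_\odd\otimes\Lambda_+)^{\le n}\otimes(M_m)_0\lra
\Lambda_\odd^{\le n}\otimes(M_m)_0\lra(M_m)_1\,,
\]
and it is a direct sum of subcomplexes according to total weight $j$.

For $j\le n$ the truncations have no effect, so we get the weight $j$ part of the cone of $\Lambda_\odd\otimes^{\mathbf L}_{\Lambda_\ev}B_\ev\to B_\odd$. This is acyclic, since $B_\ev$ is a complex of free $\Lambda_\ev$-modules concentrated in non-negative homological degrees.

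Let $j>n$. The map $(M_m)_0\to k$ is a quasi-isomorphism, so the quotient of $F_nM_m$ by $(M_m)_1$ has homology only in weights at most $n$. The weight $j$ part of $F_nM_m$ is therefore quasi-isomorphic to that of $(M_m)_1$, which gives the formula.
\end{proof}

\begin{lemma}
\label{le:hilbert}
If $\fp$ has higher rank, then $B^j$ is non-zero at $\fp$ for infinitely many odd $j$.
\end{lemma}

\begin{proof}
Suppose not. Let $e(x)$ and $o(x)$ in $\bbF_p[x]$ be the even and odd parts of $(1+x)^d$. They are coprime, since $e\pm o=(1\pm x)^d$ and $p$ is odd. Taking Euler characteristics in the bar complex gives
\[
\sum_{j\ \odd}\chi(B^j)x^j=o(x)\sum_{q\ge0}(1-e(x))^q=\frac{o(x)}{e(x)}\qquad\text{in $\bbF_p[[x]]$.}
\]
If $B^j$ is zero at $\fp$ then $p$ divides $\chi(B^j)$. So the series is a polynomial, and $e$ divides $o$. This forces $e=1$, and the series equals $(1+x)^d-1$. As $d>0$, we conclude that $d$ is odd and that $B^d$ is non-zero at $\fp$.

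Let $a\ge d$ be the largest odd integer with $B^a$ non-zero at $\fp$, and let $b\ge0$ be the largest even integer with $\Lambda^bV$ non-zero at $\fp$. The bar resolution $\bigoplus_q\Lambda_\odd\otimes\Lambda_+^{\otimes q}\otimes\Lambda_\ev$ of $\Lambda_\odd$ has a filtration with quotients $B^j\otimes\Lambda^iV$, for $j$ odd and $i$ even. In weight $a+b$, all of these except $B^a\otimes\Lambda^bV$ are zero at $\fp$, and that one is non-zero at $\fp$ by (C). Hence $\Lambda^{a+b}V\ne0$.

It follows that $a+b\le d$, so $b=0$. Thus $\iota\colon k\to\Lambda_\ev=I_0k$ is an isomorphism at $\fp$. By Lemma~\ref{le:rank-two} the point $\fp$ has rank two, a contradiction.
\end{proof}

\begin{theorem}
\label{th:infinite}
Let $G$ be a unipotent finite supergroup scheme with $[[V,V],V]=0$, and let $\fp\in\mcV$. The category $\Gamma_\fp\StMod(kG)$ has finitely many localising subcategories if and only if $\fp$ has rank $r\le2$, and then it has exactly $2r+2$.
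\end{theorem}

\begin{proof}
Proposition~\ref{pr:low} and Theorem~\ref{th:six} cover the points of rank at most two. Let $\fp$ have higher rank, and let $n<m$ be odd integers with $B^m$ non-zero at $\fp$. By Lemma~\ref{le:windows}, the functor $F_n$ annihilates $\Loc(\Gamma_\fp M_n)$, whereas $F_n(\Gamma_\fp M_m)$ has the non-zero summand $\Gamma_\fp B^m$. So $\Loc(\Gamma_\fp M_n)\ne\Loc(\Gamma_\fp M_m)$, and Lemma~\ref{le:hilbert} yields infinitely many distinct subcategories.
\end{proof}

\begin{example}
At a point of rank two, $\Lambda^jV$ is zero for $0<j<d$, so $p$ divides $\binom dj$. Hence if $d>1$ is not a power of $p$, every point of $\mcZ$ supports infinitely many localising subcategories.

Rank two does occur with $d>1$. Let $H$ be a non-trivial elementary abelian $p$-group, let $V=kH$, and let $G=V\rtimes H$. For $0<j<d$, the module $\Lambda^jV$ is a direct sum of permutation modules whose stabilisers are proper subgroups of $H$. Every proper subgroup occurs for some $j$, as the stabiliser of its own underlying set. So a point of $\mcZ$ supports infinitely many localising subcategories if it comes from a proper subgroup of $H$, and exactly six otherwise. For $H=\bbZ/p$ there is no point of higher rank, and Section~\ref{se:supports} gives the complete classification for $\bbG_a^-\wr\bbZ/p$.
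\end{example}

\begin{remark}
The hypothesis $[[V,V],V]=0$ enters through the quotient $\bar G$, which is what makes the truncations $M_m$ into complexes of $kG$-modules. We do not know whether Theorem~\ref{th:infinite} holds without it.
\end{remark}

\end{document}
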